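\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\w}{w}

\title{\large\bfseries Shadows of Random Polytopes with Discrete or Heavy-Tailed Entries\\ and the Average-Case Complexity of the Simplex Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

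\begin{abstract}
Borgwardt's average-case analysis of the simplex method requires rotation invariant constraints, and smoothed analysis requires noise with a density. Neither applies to a matrix of random signs. We consider the system $Ax\le\one$ for an $N\times d$ matrix $A$ with i.i.d.\ symmetric entries, which may be discrete or heavy-tailed, in the range $Cd\le N\le\exp(d^{c})$. Outside an event of small probability, the shadow vertex rule takes $O(d^{3/2}\sqrt{\log(N/d)})$ pivot steps on average, the order found by Borgwardt for Gaussian entries. For sub-Gaussian entries, including signs, this is optimal up to a factor $\sqrt{\log N}$. We also give a complete simplex method with $O(d^{3/2}\log^7N)$ steps.

The proof starts from the small-ball approach to the $\ell_1$-quotient property. It confines the feasible region and thereby forces the visited vertices to have many comparable coordinates. A Littlewood--Offord estimate relative to the tail probability then takes the place of a density.
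\end{abstract}

\noindent{\small Key words: simplex method, random polytopes, quotient property, small-ball method, Littlewood--Offord theory.}

\section{Introduction}

\subsection{Random linear programs}
Let $A$ be a random $N\times d$ matrix with rows $a_1,\dots,a_N$. We study the linear program
\begin{equation}\label{LP}
\max\ \ip zx\quad\text{subject to}\quad x\in P:=\{x\in\R^d: Ax\le\one\}.
\end{equation}
A \emph{basis} is a set $B$ of $d$ linearly independent rows. It is \emph{feasible} if $x_B=A_B^{-1}\one$ lies in $P$, and \emph{optimal for $z$} if, in addition, $z$ lies in the cone generated by these rows. The shadow vertex rule moves the objective within a plane $W$ and keeps the current basis optimal. Its number of pivot steps, degenerate ones included, is thus bounded by the \emph{shadow size}
\[
S=\#\{B: B\text{ is optimal for some } z\in W\setminus\{0\}\}.
\]
Throughout, $W$ is uniformly distributed and independent of $A$. The classical result on $S$ is due to Borgwardt.

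\begin{theorem}[\cite{Bor87,Bor99}]\label{thm:bor}
If the rows are i.i.d.\ and rotation invariant, with no atom at $0$, then $\E S\le Cd^2N^{1/(d-1)}$. For Gaussian rows and fixed $d$, $\E S$ is of order $d^{3/2}\sqrt{\log N}$ as $N\to\infty$.
\end{theorem}

Among matrices with independent entries, only Gaussian ones are rotation invariant. Smoothed analysis \cite{ST,Ver,DH,HLZ,BH} removes the invariance but needs Gaussian or log-Lipschitz noise. For Gaussian noise of standard deviation $\sigma$, Bach and Huiberts \cite{BH} obtain $O(\sigma^{-1/2}d^{11/4}\log^{7/4}N+d^3\log^2N)$ steps. The sign-invariant models, see \cite{AM}, randomize the directions of the inequalities, so that most instances are infeasible once $N\gg d$. Other polynomial bounds add continuous noise to the right-hand side \cite{KS,BBHK}, or depend on the conditioning of the worst basis \cite{DHa}.

These results leave open whether Borgwardt's theorem holds for discrete data, although practical data are often integers \cite{BBHK}. For i.i.d.\ signs the optimal value of \eqref{LP} has been studied \cite{BOT}, but we know of no earlier polynomial bound on $S$. The obstruction is degeneracy. Each of the points $\pm e_k$ is typically a vertex with about $N/2$ tight constraints, and no density is available to keep the slacks at other vertices away from zero.

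\subsection{The quotient property and the feasible region}
The set $P$ is polar to the convex hull of the rows, so a body inside this hull confines $P$. Extending \cite{Glu,LPRT}, Krahmer, K\"ummerle and Rauhut \cite{KKR} showed under weak moment assumptions that, with high probability,
\begin{equation}\label{QP}
\operatorname{conv}\{\pm a_1,\dots,\pm a_N\}\supset c\big(\sqrt{\log(eN/d)}\,B_2^d\cap B_\infty^d\big).
\end{equation}
This is the $\ell_1$-quotient property relative to a clipped norm; see \cite{GLT,GKKMR} for extensions. Their idea is that \eqref{QP} needs no concentration. By the small-ball method, a point cannot be feasible if a single constraint excludes it with a probability that is a small power of $d/N$. Such tail probabilities are bounded from below by splitting the coordinates into blocks.

We use this idea three times. It bounds the mean width of $P$, and hence the length of the simplex path. The particular shape of the body in \eqref{QP} shows that the visited vertices have many comparable coordinates. Finally, it shows that a fresh constraint is very unlikely to exclude an almost feasible point, which makes a union bound over arithmetically structured vertices possible for large $N$.

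\subsection{Outline and contribution of this paper}
Theorem~\ref{thm:upper} extends the Gaussian order in Theorem~\ref{thm:bor} to general i.i.d.\ entries in high dimension. Theorem~\ref{thm:lower} shows that the exponent $3/2$ is correct, and Theorem~\ref{thm:alg} removes the need for a starting vertex. The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}.

Several ingredients come from earlier work. Conditioning on a basis in order to bound slacks and edge lengths appears in \cite{KS}; see also \cite{BC} for edge lengths and random shadows. Counting bases with large slacks through mean width and multipliers is the strategy of \cite{BBHK,BH}, of which Lemma~\ref{lem:sep} is a sharpened form. The least common denominator and its nets are due to Rudelson and Vershynin \cite{RV}. Lemma~\ref{lem:coarse} combines the argument of Erd\H os \cite{Erd} with the level-one inequality; related local tail bounds are in \cite{KK}. The subsampling step is that of Clarkson and Shor \cite{CS}, and artificial starting constraints are used in \cite{Ver}. The new parts are the relative estimate of Lemma~\ref{lem:fine} and its use in Proposition~\ref{prop}.

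\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean and the operator norm, and put
\[
t=\sqrt{\log(N/d)},\qquad \Lambda=\log N .
\]
The letters $Z,Z'$ denote independent standard Gaussian vectors, with density $\varphi$. A compact convex set $Y$ has support function $h_Y$ and Gaussian width $\w(Y)=\E h_Y(Z)$. For a linearly independent set $I$ of rows, $C_I$ is the cone they generate and $\gamma(I)$ is its Gaussian measure within its span. For a basis $B$ we set $\omega(B)=\sum_{j\in B}\gamma(B\setminus j)$. Constants $c,C,C_0,\dots$ are positive and depend only on the parameter $\kappa$ below.

\section{Main results}\label{sec:main}

\begin{definition}
A random variable $\xi$ is \emph{$\kappa$-admissible} if it is symmetric, $\E\xi^2=1$ and $\E\xi^4\le\kappa$. We put $\varepsilon_\xi=Nd\,\Pro(|\xi|>d^{1/100})$.
\end{definition}

In all statements the entries of $A$ are independent copies of a $\kappa$-admissible variable $\xi$, and
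\begin{equation}\label{range}
C_0d\le N\le\exp(d^{1/1000}).
\end{equation}

\subsection{The shadow size}

\begin{theorem}\label{thm:upper}
There is an event $\G$ with $\Pro(\G^c)\le Ce^{-\sqrt d}+\varepsilon_\xi$ on which $P$ is bounded, and
\[
\E[S\,1_\G]\le Cd^{3/2}\sqrt{\log(N/d)} .
\]
In particular, $\Pro\big(S>ud^{3/2}\sqrt{\log(N/d)}\big)\le C/u+Ce^{-\sqrt d}+\varepsilon_\xi$ for all $u>0$.
\end{theorem}

\begin{theorem}\label{thm:lower}
If in addition $\E\exp(\xi^2/\kappa)\le2$, then with probability at least $c$,
\[
S\ge c\,d^{3/2}\sqrt{\log(N/d)/\log N}.
\]
\end{theorem}

\subsection{A complete simplex method}
As in Borgwardt's model, the objective in \eqref{LP} has a uniformly random direction.

\begin{theorem}\label{thm:alg}
Let $z$ be standard Gaussian and independent of $A$. There is a randomized method that runs the shadow vertex rule once, from an explicit basis, on an auxiliary program in $d+1$ variables, and has the following property. On an event $\G$ with $\Pro(\G^c)\le CN^{-10}+\varepsilon_\xi$ it returns the exact solution of \eqref{LP}, and its number $T$ of pivot steps satisfies
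\[
\E[T\,1_\G]\le Cd^{3/2}\log^7N .
\]
\end{theorem}

Neither $A$ nor the right-hand side $\one$ is perturbed by this method.

\begin{example}
\begin{enumerate}
\item[(i)] Random signs have $\varepsilon_\xi=0$. For large $d$ so does, after scaling, every fixed symmetric nonzero distribution on a finite set of integers. All three theorems apply.
\item[(ii)] Assume the weak moment bound $\|\xi\|_{L_p}\le\kappa_1p^\nu$ of \cite{KKR} for $4\le p\le\log N$, and $\kappa_1\log^\nu N\le e^{-10}d^{1/100}$. Then $\varepsilon_\xi\le N^{-8}$ by Markov's inequality.
\item[(iii)] If $N$ is polynomial in $d$, finitely many moments suffice for $\varepsilon_\xi\to0$.
\end{enumerate}
\end{example}

\begin{remark}
The upper bounds do not control the contribution of $\G^c$ to the expectation, and a factor $\sqrt{\log N}$ remains between Theorems~\ref{thm:upper} and~\ref{thm:lower}. We do not treat discrete perturbations of an arbitrary program. The exponents $1/100$ and $1/1000$ have not been optimized.
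\end{remark}

\section{Proofs of the shadow bounds and analysis of the simplex method}\label{sec:proofs}

Enlarging $C_0$ in \eqref{range} makes both $d$ and $t$ as large as we need. We condition on the event that all entries are at most $d^{1/100}$ in modulus, which fails with probability at most $\varepsilon_\xi$. The entries remain i.i.d.\ and symmetric, so from now on
\[
|\xi|\le d^{1/100},\qquad \tfrac12\le\E\xi^2\le1,\qquad\E\xi^4\le\kappa .
\]
In Theorem~\ref{thm:lower} we have $\varepsilon_\xi\le1/2$, and the conditioning preserves the sub-Gaussian bound.

\subsection{Preliminary lemmas}
With probability at least $1-e^{-\sqrt d}$,
\begin{equation}\label{norms}
\max_i\|a_i\|\le2\sqrt d\qquad\text{and}\qquad\|A_J\|\le d^{1/50}\sqrt d\quad\text{for all }|J|\le d,
\end{equation}
where $A_J$ consists of the rows in $J$. The first bound is Bernstein's inequality, which also gives $\E\max_i\|a_i\|\le3\sqrt d$. The second follows from the usual net bound for matrices with bounded entries and a union bound over $J$, which give $Cd^{1/100}\sqrt{d\Lambda}$.

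Consider next an arbitrary system $My\le b$ in $\R^n$, with $N'\ge n$ rows $m_i$ of norm at most $\rho$. If a plane meets $C_B\setminus\{0\}$, then it meets a facet of $C_B$ outside the origin. A uniform plane cuts the span of a facet in a uniform line. Hence
\begin{equation}\label{hit}
\Pro\big(W\cap C_B\ne\{0\}\big)\le2\omega(B).
\end{equation}
Bounding each $|\ip{m_i}Z|$ by $s+(|\ip{m_i}Z|-s)_+$ with $s=\rho\sqrt{2\log(eN'/n)}$ gives
\begin{equation}\label{top}
\E\max_{|B|=n}\sum_{i\in B}|\ip{m_i}Z|\le Cn\rho\sqrt{\log(eN'/n)} .
\end{equation}
Call a basis \emph{$\ell$-separated} if every constraint outside it has slack greater than $\ell$ at the basic solution $y_B$.

\begin{lemma}\label{lem:sep}
For every compact convex $Y\subset\R^n$ and every $\ell>0$,
\[
\sum_{B\ \ell\text{-separated},\ y_B\in Y}\omega(B)\le C\Big(\frac{\w(Y)}\ell+\sqrt n+n\rho\sqrt{\log(eN'/n)}\Big).
\]
\end{lemma}

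\begin{proof}
Each pair $(B,j)$ in the sum determines an edge starting at $y_B$, with normal cone $C_I$, $I=B\setminus j$. Call the pair long if this edge has length at least $\ell$, and short otherwise.

Let $Q\subset Y+\ell B_2^n$ be the convex hull of the initial segments of length $\ell$ of the edges of all long pairs. Each segment lies in an edge of $Q$ whose normal cone contains $C_I$, and an edge of $Q$ serves at most two pairs. The first intrinsic volume of $Q$ is the sum of the edge lengths weighted by the Gaussian measures of their normal cones, and it equals $\sqrt{2\pi}\w(Q)$ \cite{Sch}. So the long pairs contribute at most $2\sqrt{2\pi}(\w(Y)+\ell\sqrt n)/\ell$.

For the short pairs, perturb $b$ so that the polyhedron becomes simple, while the bases in the sum stay separated and short edges stay short. The far end of a short edge has a basis $B'=I\cup i$. Row $i$ loses a slack greater than $\ell$ over a length less than $\ell$, so $\dist(m_i,\operatorname{span}C_I)>1$. For $v\in C_I$ we have
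\[
\varphi(v)\le\int_0^\infty|\ip{m_i}{v+sm_i}|\,\varphi(v+sm_i)\,ds .
\]
The map $(v,s)\mapsto v+sm_i$ parametrizes $C_{B'}$ with Jacobian $\dist(m_i,\operatorname{span}C_I)$. Therefore
\[
\gamma(I)\le\sqrt{2\pi}\int_{C_{B'}}|\ip{m_i}v|\,\varphi(v)\,dv .
\]
Distinct pairs $(B,j)$ give distinct pairs $(B',i)$, and the cones $C_{B'}$ have disjoint interiors. Summing and using \eqref{top} finishes the proof.
\end{proof}

\subsection{Application of the small-ball method}
For a generic row $a$, write
\[
p_x(s)=\Pro(\ip ax>s),\qquad\bar p_x(s)=p_x(s)+d/N .
\]
The next lemma is the argument of \cite{KKR}, in the one-sided form that we need; compare \cite{GKKMR}.

\begin{lemma}\label{lem:sb}
With probability at least $1-e^{-d}$ the following hold.
\begin{enumerate}
\item[(a)] For all $x$ and $s$, if $\ip{a_i}x>s$ for at most $d$ rows, then $\bar p_x(s)\le C_1t^2d/N$.
\item[(b)] $P\subset\K:=R\,(B_1^d+t^{-1}B_2^d)$, where $R\ge1$ is a constant.
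\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ and $\hat p$ be the true and the empirical measure of a half-space. By the relative Vapnik--Chervonenkis inequality \cite{AS}, $p-\hat p\le\epsilon\sqrt p$ holds for all half-spaces outside an event of probability
\[
4\big(2eN/(d+1)\big)^{d+1}e^{-N\epsilon^2/4}.
\]
For $\epsilon^2=Ct^2d/N$ this is at most $e^{-d}$. Since then $p\le2\hat p+\epsilon^2$, we obtain (a).

For (b), the Paley--Zygmund inequality and symmetry give $\Pro(\ip a{x_J}\ge\|x_J\|/2)\ge c_1$ for every set $J$ of coordinates. Take $k=\lfloor c_2t^2\rfloor\ge1$ with $c_1^k\ge e^{-t^2/2}$. If some partition $J_1,\dots,J_k$ has $\sum_l\|x_{J_l}\|>2$, independence of the blocks yields
\[
p_x(1)\ge e^{-t^2/2}>C_1t^2d/N,
\]
so $x\notin P$ by (a). If no partition has this property, then \cite[Lemma 2]{MS} gives $x=x'+x''$ with $\|x'\|_1+\sqrt k\,\|x''\|\le2\sqrt2$.
\end{proof}

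Note that $\K\subset2RB_2^d$ and $\w(\K)\le C\sqrt d/t$. We say that $x$ is \emph{$L$-spread} if at least $d/L$ of its coordinates have modulus at least $1/(Lt\sqrt d)$. We say that $z\ne0$ is \emph{flat} if $\|z_J\|\le C_2(|J|/d)^{1/3}\|z\|$ whenever $|J|\ge\sqrt d$.

\begin{lemma}\label{lem:spread}
Let $1\le r\le d^{1/400}$. If $x\in\K$, $z$ is flat and $\ip zx\ge\|z\|/(rt)$, then $x$ is $L$-spread with $L=C_3r^3$.
\end{lemma}

\begin{proof}
Let $\|z\|=1$, and let $J$ index the $\lceil d/L\rceil$ largest coordinates of $x$ in modulus. Flatness gives $\|z\|_\infty\le Cd^{-1/6}$. Thus, for $C_3$ large,
\[
\ip{z_J}x\le R\|z\|_\infty+\frac Rt\|z_J\|\le Cd^{-1/6}+\frac C{tL^{1/3}}\le\frac1{2rt}.
\]
The other coordinates contribute at most $\sqrt d\min_{k\in J}|x_k|$, so this minimum is at least $1/(2rt\sqrt d)$.
\end{proof}

\begin{lemma}\label{lem:value}
Fix $A$ such that $P\subset\K$ and \eqref{norms} holds, and let $W=\operatorname{span}(Z,Z')$. With probability at least $1-Ce^{-\sqrt d}$, every $z$ that lies in $W\setminus\{0\}$ or within distance $1$ of $Z$ is flat and satisfies $h_P(z)\ge c\|z\|/t$.
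\end{lemma}

\begin{proof}
By a union bound, with the stated probability $\|Z_J\|$ and $\|Z'_J\|$ are at most $C\sqrt{m\log(ed/m)}$ for all $|J|=m\ge\sqrt d$. Also, both singular values of the matrix $(Z,Z')$ are at least $\sqrt d/2$. This gives flatness if $C_2$ is large.

For $s=t\sqrt{8d}$, \v Sid\'ak's inequality \cite{Sid} gives $\Pro(Z\in sP)\ge(1-d/N)^N\ge e^{-2d}$. Hence $\vol(P)^{1/d}\ge c/(t\sqrt d)$. By Urysohn's inequality the mean of $h_P$ on the sphere is at least $c/t$. The function $h_P$ is $2R$-Lipschitz. Apply concentration on the sphere to $Z/\|Z\|$ and to $Ct$ equally spaced points on the unit circle of $W$. The failure probability is at most $Cte^{-cd/t^2}$, and the Lipschitz bound extends the estimate to the remaining $z$.
\end{proof}

\subsection{Anti-concentration relative to the tail}
Fix $1\le L\le d^{1/100}$ and put $\lambda=C_4t^2L^{3/2}\le d^{1/50}$. In this subsection $x$ is $L$-spread, $X=\ip ax$ and $\bar p=\bar p_x$. The parameter $\lambda$ will bound the hazard rate of $X$.

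\begin{lemma}\label{lem:coarse}
For all $s\in\R$ and $d^{-1/2}\le u\le1/\lambda$, we have $\Pro(|X-s|\le u)\le C\lambda u\,\bar p(s)$.
\end{lemma}

\begin{proof}
Let $\delta=1/(2Lt\sqrt d)$, and let $J$ be the set of $k$ with $|x_k|\ge2\delta$ and $|a_k|\ge1/2$, where $a_k$ is the $k$th entry of $a$. By Paley--Zygmund and Chernoff, $m=|J|\ge cd/L$ outside an event of probability $e^{-cd/L}$. Condition on all moduli $|a_k|$ and on the signs outside $J$. Then $X$ is a constant plus $\sum_{k\in J}v_k\sigma_k$, with independent uniform signs $\sigma_k$ and $v_k\ge\delta$.

The event $\mathcal A=\{X>s\}$ is increasing in $\sigma$. So $\E[\sigma_k1_{\mathcal A}]$ is the probability that $\mathcal A$ holds, $\sigma_k=1$, and flipping $\sigma_k$ destroys $\mathcal A$. If $s<X\le s+\delta$, flipping any positive sign destroys $\mathcal A$. There are at least $m/4$ positive signs, except with probability $e^{-m/8}$. Conditionally, therefore,
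\[
\frac m4\Big(\Pro(s<X\le s+\delta)-e^{-m/8}\Big)\le\E\Big[1_{\mathcal A}\sum_{k\in J}\sigma_k\Big]\le Ct\sqrt m\,\big(\Pro(\mathcal A)+e^{-t^2}\big).
\]
In the last step we split the sum at the level $t\sqrt{2m}$ and used Hoeffding's inequality. Now $e^{-t^2}=d/N$, and $e^{-cd/L}\le1/N$. Removing the conditioning gives, for $C_4$ large,
\[
\Pro(s<X\le s+\delta)\le Ct\sqrt{L/d}\;\bar p(s)\le\lambda\delta\,\bar p(s)\qquad\text{for all }s .
\]
Since $\lambda\delta\le1/2$, this implies $\bar p(s)\le e^{2\lambda\delta}\bar p(s+\delta)$. By iteration, $\bar p(s-2u)\le C\bar p(s)$. It remains to cover $[s-u,s+u]$ by at most $4u/\delta$ windows of length $\delta$.
\end{proof}

We need windows of length about $1/d$, and at this scale arithmetic matters. Put $\alpha=d^{1/20}$ and
\[
D(x)=\inf\{\theta\ge d^{1/4}:\dist(\theta x,\Z^d)\le\alpha\}.
\]

\begin{lemma}\label{lem:fine}
For all $s\in\R$ and $\alpha/\min\{D(x),d^2\}\le u\le1/\lambda$,
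\[
\Pro(|X-s|\le u)\le C\lambda u\,\bar p(s).
\]
\end{lemma}

\begin{proof}
Let $\epsilon=1/(4\pi d^{1/4})$ and $D=\min\{D(x),d^2\}$. By Lemma~\ref{lem:coarse} we may assume $u\le\epsilon$.

Let $\bar\xi$ be the difference of two independent copies of $\xi$. There is a constant $M_0$ with $\Pro(1/2\le|\bar\xi|\le M_0)\ge c$. Using $|\E e^{i\theta\xi}|\le\exp(-\frac12\E(1-\cos\theta\bar\xi))$ and $1-\cos2\pi v\ge8\dist(v,\Z)^2$, we get
\begin{equation}\label{char}
|\E e^{i\theta X}|\le\exp\Big(-4\,\E\dist\big(\tfrac{\theta\bar\xi}{2\pi}x,\Z^d\big)^2\Big)\le e^{-c\alpha^2}
\qquad\text{for }\frac1\epsilon\le|\theta|<\frac{2\pi D}{M_0}.
\end{equation}

Fix a function $\psi$ with $0\le\hat\psi\le1$, $\hat\psi=1$ on $[-1,1]$, and $|\psi(v)|\le Ce^{-\sqrt{|v|}}$. For example, let $\hat\psi$ be the convolution of $1_{[-2,2]}$ with the law of $\frac13\sum_jj^{-3/2}U_j$, where the $U_j$ are independent and uniform on $[-1,1]$. Put $\psi_\epsilon=\epsilon^{-1}\psi(\cdot/\epsilon)$ and $g(v)=e^{-v^2/2u^2}$. Fourier inversion gives
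\[
\big|\E g(X-s)-\E(g*\psi_\epsilon)(X-s)\big|\le u\int_{|\theta|\ge1/\epsilon}e^{-u^2\theta^2/2}\,|\E e^{i\theta X}|\,d\theta\le Ce^{-c\alpha^2}.
\]
Here we used \eqref{char} for $|\theta|<2\pi D/M_0$, and $u|\theta|\ge2\pi\alpha/M_0$ for larger $|\theta|$.

Since $u\le\epsilon$, we have $|g*\psi_\epsilon(v)|\le C(u/\epsilon)e^{-\sqrt{|v|/\epsilon}}$. Lemma~\ref{lem:coarse} yields
\[
\E e^{-\sqrt{|X-s|/\epsilon}}\le\sum_{1\le j\le1/(\lambda\epsilon)}e^{-\sqrt{j-1}}\,C\lambda j\epsilon\,\bar p(s)+e^{-c/\sqrt{\lambda\epsilon}}
\le C\lambda\epsilon\,\bar p(s)+e^{-cd^{1/10}}.
\]
Altogether, $\E g(X-s)\le C\lambda u\,\bar p(s)+Ce^{-cd^{1/10}}$. The last term is at most $\lambda ud/N$, by \eqref{range} and $u\ge d^{-2}$. Finally, $1_{[-u,u]}\le2g$.
\end{proof}

\subsection{Regular bases}
We treat two systems at once.
\begin{enumerate}
\item[(I)] The system $Ax\le\one$. Here $n=d$, $y=x$, $Y=\K$ and $\eta=1$.
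\item[(II)] The system $Ax\le\one$, $Hy\le\beta$ in the variable $y=(x,\tau)$. Here $n=d+1$ and $Y=\K\times[-\tau_0,\tau_0]$ with $\tau_0\le d$. The matrix $H$ is deterministic, with at most $3d$ rows and $\|H\|\le2\sqrt d$. The $\beta_k$ are independent of each other and of $A$. Each is a constant plus an exponential variable of mean at least $\eta$, where $\eta\ge d^{-1/100}$.
\end{enumerate}
A basis is \emph{regular} if $y_B\in Y$, its component $x_B$ is $L$-spread, and $D(x_B)\ge d^2$. This depends only on the constraints in $B$.

\begin{proposition}\label{prop}
\begin{enumerate}
\item[(a)] With probability at least $1-Ce^{-\sqrt d}$, every feasible basis for which $y_B\in Y$ and $x_B$ is $L$-spread is regular.
\item[(b)] $\displaystyle\E\sum_{B\text{ feasible, regular}}\omega(B)\le C\big(d(\lambda+\eta^{-1})\w(Y)+d^{3/2}t\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For $D=2^jd^{1/4}<d^2$, let $Y_D$ be the set of $y\in Y$ such that $x$ is $L$-spread and $D\le D(x)<2D$. For such $y$ there is $k\in\Z^d$ with $\|D(x)x-k\|\le\alpha$, and $\|k\|\le5RD$. Partition $Y_D$ according to $k$, $\lfloor D(x)\rfloor$ and, in case (II), $\lfloor D\tau\rfloor$. There are at most $d^6(C+CD/\sqrt d)^d$ cells, each of diameter at most $C_5\alpha/D$. Fix a point in every cell, and put
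\[
u=10C_5d^{1/50}\alpha/D=10C_5d^{0.07}/D .
\]

Suppose that \eqref{norms} and Lemma~\ref{lem:sb}(a) hold. For any vector $v$, at most $d/100$ rows of $A$ and at most $d/100$ rows of $H$ have an inner product with $v$ of modulus greater than $10d^{1/50}\|v\|$. Let a feasible basic solution lie in the cell of $y'=(x',\tau')$, and take for $v$ the difference of the two points. We obtain two facts.
\begin{enumerate}
\item[(i)] At most $d/100$ rows satisfy $\ip{a_i}{x'}>1+u$. Hence $\bar p_{x'}(1+u)\le C_1t^2d/N$.
\item[(ii)] At least $0.98d$ constraints have slack in $[-u,u]$ at $y'$.
\end{enumerate}
The conclusion of (i) is a deterministic condition on $y'$, so we only consider points that satisfy it. Apply Lemma~\ref{lem:fine} with $s=1+u$ and half-width $2u$. It shows that a row of $A$ has slack in $[-u,u]$ with probability at most $C\lambda ut^2d/N$. For a row of $H$ this probability is at most $2u/\eta$.

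These events are independent, and the expected number that occur is at most $Cud^{1.02}$. So (ii) has probability at most $(d^{0.1}/D)^{0.98d}$. The union bound over the cells is at most
\[
d^6\Big[C\big(1+D/\sqrt d\big)\big(d^{0.1}/D\big)^{0.98}\Big]^d\le d^6\big[C(d^{-0.14}+d^{-0.36})\big]^d\le d^{-d/10},
\]
because $d^{1/4}\le D\le d^2$. Summing over $j$ proves (a).

(b) Let $\ell=c_3/(d(\lambda+\eta^{-1}))$ with $c_3$ small. Condition on the constraints in a set $B$, and suppose they form a regular basis. Let $k\le d+1$ of them be rows of $A$, and put
\[
N_1=N-k,\qquad p=p_{x_B}(1)\le\tfrac12,\qquad q=\Pro(1-\ell\le\ip a{x_B}\le1).
\]
Lemma~\ref{lem:fine} gives $q\le(p+d/N)/(100d)$. We claim that
\begin{equation}\label{half}
(1-p)^{N_1}\le2(1-p-q)^{N_1}+2^{-k}\Big(1-\frac{p+q}2\Big)^{N_1}.
\end{equation}
If $N_1p\le10d$, then $N_1q\le0.11$ and $(1-p-q)^{N_1}\ge(1-2N_1q)(1-p)^{N_1}$, so the first term suffices. Otherwise $q\le p/50$, and $1-(p+q)/2\ge e^{0.4p}(1-p)$. Since $e^{0.4N_1p}\ge e^{4d}\ge2^k$, the second term suffices.

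For the rows of $H$ we have $\Pro(\beta_i>s+\ell)\ge e^{-\ell/\eta}\Pro(\beta_i\ge s)$ for all $s$, and $e^{-3d\ell/\eta}\ge1/2$. Let the \emph{thinned system} keep all rows of $H$, and each row of $A$ independently with probability $1/2$. Then \eqref{half} shows that, conditionally,
\[
\Pro(B\text{ feasible})\le4\,\Pro(B\ \ell\text{-separated})+2\,\Pro(B\text{ is an $\ell$-separated basis of the thinned system}).
\]
Multiply by $\omega(B)$, take expectations and sum over $B$. Lemma~\ref{lem:sep} applies to every realization of both systems. Together with $\E\max_i\|a_i\|\le3\sqrt d$ it gives (b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
Let $r$ be a constant so large that the conclusion of Lemma~\ref{lem:value} gives $h_P(z)\ge\|z\|/(rt)$, and let $L=C_3r^3$. Let $\G$ be the intersection of the events in \eqref{norms}, Lemma~\ref{lem:sb}, Lemma~\ref{lem:value} and Proposition~\ref{prop}(a) for system (I).

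On $\G$, a basis that is optimal for $z\in W\setminus\{0\}$ satisfies $x_B\in\K$ and $\ip z{x_B}=h_P(z)$. By Lemma~\ref{lem:spread}, $x_B$ is $L$-spread, so $B$ is regular. Since $\lambda\le Ct^2$, inequality \eqref{hit} and Proposition~\ref{prop}(b) give
\[
\E[S1_\G]\le2\,\E\sum_{B\text{ feasible, regular}}\omega(B)\le C\Big(dt^2\cdot\frac{\sqrt d}t+d^{3/2}t\Big)\le Cd^{3/2}t .
\]
The tail bound follows from Markov's inequality.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}
Keep the constant $L$ from the previous proof, and put $\Theta=C\sqrt\Lambda$. For a set $I$ of $d-1$ independent rows, let $v_I$ be a unit normal. Define
\[
\Sigma=\sum_{B\text{ feasible, regular}}\ \sum_{j\in B}\gamma(B\setminus j)\,1\big\{|\ip{a_i}{v_{B\setminus j}}|>\Theta\text{ for some }i\notin B\big\}.
\]
Given $A_B$ and the feasibility of $B$, the other rows are independent, and each is conditioned on an event of probability at least $1/2$. As the rows are sub-Gaussian, each indicator has conditional mean at most $N^{-3}$. Proposition~\ref{prop}(b) gives $\E\Sigma\le1/N$. So with probability at least $1/2$ we have $\Sigma\le1$, together with \eqref{norms}, Lemma~\ref{lem:sb} and Proposition~\ref{prop}(a). Fix such an $A$.

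Perturb the right-hand side so that $P$ becomes simple, by so little that all feasible bases remain feasible for \eqref{LP}. Their cones tile $\R^d$. Almost every $z$ has a unique basis $B(z)$, and
\[
z=\sum_{j\in B(z)}\mu_ja_j,\qquad\mu_j\ge0,\qquad\sum_j\mu_j=h_P(z).
\]
By Lemma~\ref{lem:value}, \eqref{top} and Markov's inequality, there is a set $U$ of Gaussian measure at least $0.8$ on which
\[
\|z\|\le2\sqrt d,\qquad h_P(z)\le C\sqrt d/t,\qquad\sum_{j\in B(z)}|\ip{a_j}z|\le Cd^{3/2}t,
\]
and on which the conclusions of Lemma~\ref{lem:value} hold within distance $1$ of $z$.

\emph{Some multiplier is small.} For $z\in U$, at least $d/2$ indices $j\in B(z)$ satisfy both $\mu_j\le s:=C/(t\sqrt d)$ and $|\ip{a_j}z|\le Ct\sqrt d$. Let $\epsilon=C_6s/d$, and let $U_0\subset U$ be the set where all $\mu_j>\epsilon$. For $z\in U_0$ and each index $j$ as above, multiply $\mu_j$ by $\epsilon/s$. This map has Jacobian $\epsilon/s$ and increases $\|z\|^2$ by at most a constant independent of $C_6$. In the image, $j$ is the only index with $\mu_j\le\epsilon$, so the images for different pairs $(B,j)$ are disjoint. Hence $c\,d(\epsilon/s)\Pro(Z\in U_0)\le1$, and $\Pro(Z\in U_0)\le0.2$ for $C_6$ large.

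\emph{The corresponding wall is close.} Let $z\in U$ and $\mu_j\le\epsilon$, and put $I=B(z)\setminus j$. The vector $v=z-\mu_ja_j\in C_I$ satisfies $\|v-z\|\le1$ and $\varphi(z)\le2\varphi(v)$. The basis at the other end of the edge $I$ is optimal for $v$. By Lemma~\ref{lem:spread} and Proposition~\ref{prop}(a) it is regular. So if $|\ip{a_j}{v_I}|>\Theta$, this edge contributes $\gamma(I)$ to $\Sigma$. All such $z$ together have Gaussian measure at most $C\epsilon\sqrt d\,\Sigma\le0.1$. Consequently, with probability at least $1/2$, the point $Z$ lies within distance $\rho:=\epsilon\Theta$ of a hyperplane that bounds its cone. In that case $Z+\rho Z'$ lies beyond this hyperplane with probability at least $0.15$.

Put $Z_\phi=Z\cos\phi+Z'\sin\phi$ and $\phi_0=\arctan\rho$. By rotation invariance, $B(Z_\phi)\ne B(Z_{\phi+\phi_0})$ has probability at least $0.07$ for every $\phi$. Consider $\lfloor1/\phi_0\rfloor$ consecutive arcs of length $\phi_0$. With probability at least $0.035$, the basis changes on at least a fraction $0.035$ of them. The cones are convex, so no basis recurs. Thus $S\ge c/\rho\ge cd^{3/2}t/\sqrt\Lambda$ with probability at least $c$.\qed

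\subsection{Proof of Theorem~\ref{thm:alg}}
\emph{The method.} Put $\eta=1/(30\sqrt\Lambda)$. Draw a Haar orthogonal matrix $F$ with rows $f_1,\dots,f_d$, and independent exponential variables $\zeta_k^\pm,\zeta',\zeta''$ of mean $1$. Consider the system
\begin{equation}\label{aux}
Ax\le\one,\qquad\pm\sqrt d\,\ip{f_k}x-\frac\tau{2\sqrt d}\le\eta(1+\zeta_k^\pm),\qquad-\tau\le\zeta',\qquad\tau\le2\sqrt d\,\Lambda+\zeta''.
\end{equation}
Its slices are the intersections of $P$ with a box that grows with $\tau$. Draw standard Gaussian $z'\in\R^d$ and $z_0,z_0'\in\R$, conditioned on $z_0>0$ and $z_0'<-1$. The starting basis consists of the constraint $-\tau\le\zeta'$ and, for each $k$, the box constraint with the sign of $\ip{f_k}{z'}$. Run the shadow vertex rule, with lexicographic tie-breaking, from $(z',z_0')$ to $(z,z_0)$, and return the $x$-part of the last vertex.

\emph{Correctness.} Outside an event of probability $CN^{-10}$, we may assume \eqref{norms} and Lemma~\ref{lem:sb}, as well as
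\[
\|z'\|\le2\sqrt d,\qquad\zeta',\zeta''\le\eta\sqrt d,\qquad\sum_k\max_\pm(1+\zeta_k^\pm)^2\le9d .
\]
The multipliers of $(z',z_0')$ in the starting basis are $|\ip{f_k}{z'}|/\sqrt d$ and $-z_0'-\|Fz'\|_1/(2d)$, which are nonnegative. The starting point satisfies the added constraints, and its $x$-part has norm at most $3\eta$. The law of this $x$-part is rotation invariant and independent of $A$. So it violates a given row of $A$ with probability at most $e^{-1/(72\eta^2)}\le N^{-12}$. Hence the starting basis is optimal for $(z',z_0')$, except with probability $CN^{-10}$.

The maximizer $x^*$ of \eqref{LP} is almost surely unique. It is independent of $F$ and has norm at most $2R$. Thus $\sqrt d\,\|Fx^*\|_\infty\le\Lambda$, except with probability $2de^{-\Lambda^2/(8R^2)}\le N^{-10}$. As $z_0>0$, the last vertex then has maximal $\tau$, and its $x$-part is $x^*$.

\emph{The number of steps.} Given $F$, \eqref{aux} is a system of type (II), with $\tau_0=3\sqrt d\,\Lambda$ and $\w(Y)\le C\sqrt d\,\Lambda$. On the events above its feasible set lies in $Y$. Every slice contains
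\[
P\cap\{x:\sqrt d\,\|Fx\|_\infty\le\eta/2\}.
\]
The plane $\operatorname{span}(z,z')$ is uniform and independent of $A$ and $F$. Except with probability $CN^{-10}$, each of its unit vectors $v$ is flat and satisfies
\[
\max_i|\ip{a_i}v|\le C\sqrt\Lambda,\qquad\sqrt d\,\|Fv\|_\infty\le C\sqrt\Lambda .
\]
Then $cv/\Lambda$ belongs to every slice. A visited vertex $(x,\tau)$ maximizes some such $v$ over its slice, so $\ip vx\ge c/\Lambda$. By Lemma~\ref{lem:spread}, $x$ is $L$-spread with $L=C\Lambda^3$.

Let $\G$ be the intersection of all these events with the event of Proposition~\ref{prop}(a). On $\G$ every visited basis is regular. Without the conditioning on $z_0$ and $z_0'$, the plane spanned by $(z,z_0)$ and $(z',z_0')$ is uniform in $\R^{d+1}$ and independent of \eqref{aux}. The conditioning increases expectations by a factor of at most $13$. Since $\lambda\le C\Lambda^{11/2}$, inequality \eqref{hit} and Proposition~\ref{prop}(b) give
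\[
\E[T1_\G]\le C\big(d\Lambda^{11/2}\cdot\sqrt d\,\Lambda+d^{3/2}t\big)\le Cd^{3/2}\log^7N .\qquad\qed
\]

\end{document}
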